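\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PGL}{\mathrm{PGL}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Vector fields and the Oka property\\ for spaces of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space of elliptic functions of any given degree is shown to be an Oka manifold, which settles a problem of Forstneri\v c. The corresponding space for the Riemann sphere has the algebraic density property. For a curve of genus $g\geq 2$ and degree at least $2g-1$ the space is not even dominable.
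\end{abstract}

\section{Introduction}
Gromov discovered in \cite{gromov} that a complex manifold with enough complete vector fields receives many holomorphic maps from Stein manifolds. This led to the class of \emph{Oka manifolds}: those $Y$ for which every holomorphic map from a neighbourhood of a compact convex set $K\subset\C^m$ to $Y$ is a uniform limit on $K$ of entire maps $\C^m\to Y$, see \cite{book}.

Let $C$ be a compact Riemann surface of genus $g$, and let $R_d(C)$ be the space of holomorphic maps $C\to\PP^1$ of degree $d$. The target is Oka, and one would like to know when the mapping space is. Hanysz \cite{hanysz} asked this for $g=0$. Bowman \cite{bowman} studied $g=1$, proving that $R_2$ is homogeneous and $R_3$ is dominable, and the question for elliptic curves became Problem~7.6.23 of Forstneri\v c's book \cite{book}. Bowman also left open whether $g\geq2$ is an obstruction to the Oka property.

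There has been recent progress. Xie \cite[Theorems 1.2 and 1.3]{xie} proved that $R_3(C)$ is Oka for $g=0$ and $g=1$. An, Du, Guo, Wang and Xie \cite[Proposition 4.4]{ubiq} then proved that $R_d(\PP^1)$ is Oka for every $d$. Xie's theorem for $g=1$ comes from the complement of a smooth plane cubic, and complements of smooth hypersurfaces in projective space are now understood, \cite[Theorem 1.14]{local}. For $d\geq4$, however, the cubic is replaced by a singular hypersurface in a Grassmannian. We know of no earlier answer in these degrees, nor in large degree for $g\geq2$.

In this paper we show that, for $d\geq\max(2,2g-1)$,
\[
R_d(C)\text{ is an Oka manifold if and only if } g\leq1 .
\]
For $g=0$ we obtain the algebraic density property, which is stronger than the Oka property. For $g\geq2$ we show that the quotient of $R_d(C)$ by the M\"obius group is of log general type.

The idea comes from the work of Houston and Littlestone \cite{hl}, who wrote down the vector fields liftable over the cross cap mappings. A point in the target of such a mapping can be read as the principal part of a meromorphic function, and the image is where the degree drops. Liftable fields are tangent to the image, so their flows preserve the degree. On the sphere principal parts are unconstrained, and the whole first family of \cite{hl} can be used. On an elliptic curve the residues must sum to zero. One field of the ordinary cross cap respects this constraint, and it can be applied at every simple critical point. In higher genus an analysis of the leading terms of the equation of the image leads to an obstruction.

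The fields obtained in genus $1$ are many-valued, so Gromov's theorem does not apply, and we need a criterion of a local kind, Proposition~\ref{prop:crit}. Local characterizations of Oka manifolds are the subject of \cite{local}. We claim no priority for the criterion, but we prove in full the version that we use.

Section~\ref{sec:defs} collects definitions and the results that we quote. The vector fields and the theorems are stated in Section~\ref{sec:main}. In Section~\ref{sec:gen} we prove that the fields generate, in Section~\ref{sec:crit} we prove the criterion, and in Section~\ref{sec:gt} we treat $g\geq2$. Section~\ref{sec:appl} gives an application to entire families of functions.

\section{Definitions and standard results}
\label{sec:defs}
Nothing in this section is new. Our references are \cite{book} for Oka theory and \cite{acgh,namba} for curves.

\begin{definition}
A holomorphic vector field is \emph{complete} if its flow exists for all complex times. A smooth affine variety has the \emph{algebraic density property} if its complete algebraic vector fields generate the Lie algebra of all algebraic vector fields. A connected manifold $Y$ is \emph{dominable} if some holomorphic map $\C^N\to Y$ is a submersion at some point.
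\end{definition}

The algebraic density property implies the Oka property, which implies dominability. If $\xi$ is complete and $\xi(\xi(h))=0$, then $h\xi$ is complete, \cite{shears}. We also use the following standard fact. A holomorphic map to $Y$, defined near a compact convex set $K\subset\C^m$, extends for some $N$ to a holomorphic submersion defined near $K\times\{0\}$ in $\C^m\times\C^N$.

From now on $d\geq\max(2,2g-1)$. The spaces $H^0(C,L)$ form a vector bundle $\mathcal V$ of rank $d+1-g$ over $\mathrm{Pic}^d(C)$. The space $R_d(C)$ is the open subset of $\PP(\mathcal V\oplus\mathcal V)$ given by pairs of sections without common zero. It is therefore smooth and irreducible, of dimension $2d+1-g$. Its tangent space at $f$ is $H^0(C,f^*T\PP^1)$, which we regard as the space of meromorphic functions with poles bounded by twice the pole divisor of $f$. The group $\PGL$ acts freely by composition, and its vector fields take the values $1$, $f$ and $f^2$ at $f$.

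\begin{example}
\label{eg:cc}
With coordinates $U_i,V_i,W_1,W_2$ on $\C^{2k-1}$ put
\[
P=y^k+\sum_{i=1}^{k-2}U_iy^i-W_1,\qquad Q=\sum_{i=1}^{k-1}V_iy^i-W_2 .
\]
The image of the cross cap mapping $\varphi_k$ of \cite{hl} is the set where $P$ and $Q$ have a common root. So its complement is the set where $Q/P$ has degree $k$.

For $k=2$ the coordinates are $(V_1,W_1,W_2)$. The fields $(-V_1,2W_1,0)$ and $(V_1,2W_1,2W_2)$ are liftable, and hence so is $(0,2W_1,W_2)$. On the plane $W_1=0$ we have $Q/P=-W_2y^{-2}+V_1y^{-1}$. Thus this field rescales the leading coefficient of a double pole and does not change the residue.
\end{example}

\begin{definition}
The \emph{exponent} $c_x(\rho)$ of a holomorphic function $\rho$ at $x$ is the supremum of the $c\geq0$ for which $|\rho|^{-2c}$ is integrable near $x$. A smooth variety is \emph{of log general type} if it has the form $X\setminus D$, with $X$ smooth and projective, $D$ a simple normal crossing divisor and $K_X+D$ big.
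\end{definition}

\begin{theorem}[\cite{dk}]
\label{thm:dk}
If holomorphic functions $\rho_\nu$ converge to $\rho$ uniformly near $x$, then $\liminf c_x(\rho_\nu)\geq c_x(\rho)$.
\end{theorem}

\begin{theorem}[\cite{cg,sakai}]
\label{thm:sakai}
A variety of log general type and positive dimension is not dominable.
\end{theorem}

\section{Main results}
\label{sec:main}
We take the three ranges of the genus in turn. The longer proofs are given in the next three sections.

For $g=0$ write $f=Q/P$, where $P=\sum_{i=0}^dp_iy^i$ and $Q=\sum_{i=0}^dq_iy^i$. Let $\Res$ be their resultant as binary forms of degree $d$. Then $R_d(\PP^1)$ is the affine variety $\{\Res\neq0\}/\C^*$. A vector field on the space of pairs will be written $(\dot P,\dot Q)$. Define the B\'ezout polynomials $B_j$ and the fields $\beta_j$, for $0\leq j\leq d-1$, by
\[
\frac{P(y)Q(z)-P(z)Q(y)}{y-z}=\sum_{j=0}^{d-1}B_j(y)z^j,\qquad
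\beta_j=\Bigl(0,\;B_j-\frac{j+1}{d}\,p_{j+1}Q\Bigr).
\]
For $P$ and $Q$ as in Example~\ref{eg:cc} these are the fields $\widetilde\xi^{\,1}_{j+1}$ of \cite{hl}, up to a constant factor and a multiple of $(0,Q)$. Let $\beta_j'$ be obtained from $\beta_j$ by exchanging the roles of $P$ and $Q$.

\begin{theorem}
\label{thm:zero}
The fields $\beta_j$ and $\beta'_j$ annihilate $\Res$. Together with $(P,0)$, $(Q,0)$, $(0,P)$ and $(0,Q)$ they span the tangent space wherever $\Res\neq0$. Furthermore, $R_d(\PP^1)$ has the algebraic density property.
\end{theorem}

Now let $E$ be an elliptic curve, with flat coordinate $z$ and Weierstrass function $\wp$. For $f\in R_d(E)$ and $a\in E$ with $f(a)\neq\infty$ put
\[
\xi_a(f)=\bigl(f(z)-f(a)\bigr)^2\,\wp(z-a).
\]
This has no pole at $z=a$, so it lies in $T_fR_d(E)$. It depends holomorphically on $(f,a)$.

\begin{theorem}
\label{thm:one}
For every $d\geq2$ there is an $f\in R_d(E)$ such that $T_fR_d(E)$ is spanned by $1$, $f$, $f^2$, $f'$ and the vectors $\xi_a(f)$, where $a$ runs over the simple critical points of $f$ with $f(a)\neq\infty$.
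\end{theorem}

The next result says that many-valued fields are good enough, provided that they lift to a complete field.

\begin{proposition}
\label{prop:crit}
Let $\pi:Z\to Y$ be a morphism of smooth varieties, with $Y$ irreducible and $Z$ possibly disconnected. Let $\zeta$ be a complete algebraic vector field on $Z$. Suppose that, for one $y\in Y$, the space $T_yY$ is spanned by the vectors $d\pi(\zeta(z))$, where $z$ runs over the points of $\pi^{-1}(y)$ at which $\pi$ is a submersion. Then $Y$ is Oka.
\end{proposition}

\begin{corollary}
\label{cor:one}
For every elliptic curve $E$ and every $d\geq2$ the manifold $R_d(E)$ is Oka.
\end{corollary}
\begin{proof}
Let $Z_1$ be the set of $(\mu,a,h)\in\PGL\times E\times R_d(E)$ such that $h$ has a pole of order exactly $2$ at $a$, say $h=\kappa(z-a)^{-2}+\cdots$. Sections of a line bundle of degree $2d\geq4$ on $E$ have arbitrary $2$-jets at a point, so $Z_1$ is a smooth variety. As in Example~\ref{eg:cc} we rescale the leading coefficient:
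\[
h\longmapsto h+(e^t-1)\,\kappa\,\wp(z-a).
\]
The pole divisor of $h$ is unchanged. Hence this is the flow of a complete algebraic field $\zeta$ on $Z_1$. Put $\pi(\mu,a,h)=\mu\circ h$.

Let $a$ be a simple critical point of $f$ with finite value $c$. Then $a$ and $c$ vary holomorphically with $f$, and the formulas $\mu(w)=c+1/w$ and $h=1/(f-c)$ define a local section of $\pi$. Along this section $\pi$ is a submersion, and
\[
d\pi(\zeta)=-\kappa\,\wp(z-a)/h^2=-\kappa\,\xi_a(f).
\]
Let $Z$ be the disjoint union of $Z_1$ and four copies of $R_d(E)$. On these copies let $\pi$ be the identity and let $\zeta$ be $1$, $f$, $f^2$ and $f'$ respectively. These fields are complete, since they come from the actions of $\PGL$ and $E$. Theorem~\ref{thm:one} now gives the hypothesis of Proposition~\ref{prop:crit}.
\end{proof}

For $d=3$ the orbits of this flow correspond to the tangent lines of a plane cubic, which were used by Buzzard and Lu \cite{bl} and by Bowman.

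\begin{theorem}
\label{thm:two}
If $g\geq2$ and $d\geq2g-1$, then $R_d(C)/\PGL$ is of log general type, and $R_d(C)$ is not dominable.
\end{theorem}

No generality assumption is made on $C$. Putting the three cases together gives the following.

\begin{corollary}
\label{cor:main}
For $d\geq\max(2,2g-1)$ the manifold $R_d(C)$ is Oka if and only if $g\leq1$.
\end{corollary}

\section{Proofs of generation}
\label{sec:gen}
The bracket calculation in the first proof follows the method of Kaliman and Kutzschebauch \cite{kk}, in the form used for $\mathrm{SL}_2$-actions in \cite{ddk}.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that $P$ has $d$ distinct finite roots. Then $\Res=p_d^d\prod_aQ(a)$, where $a$ runs over the roots, and $\sum_jB_j(a)z^j=Q(a)P(z)/(z-a)$. Since $\sum_aP(z)/(z-a)=P'(z)$, the field $(0,B_j)$ multiplies $\Res$ by $(j+1)p_{j+1}$. The field $(0,Q)$ multiplies it by $d$. Hence $\beta_j(\Res)=0$, and by symmetry $\beta'_j(\Res)=0$.

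By B\'ezout's formula the matrix of coefficients of $B_0,\dots,B_{d-1}$ has determinant $\pm\Res$. Where $\Res\neq0$ the $B_j$ are therefore a basis of the polynomials of degree less than $d$, and one of $P$, $Q$ has degree $d$. This proves the spanning statement.

Let $A$ be the coordinate ring of $R_d(\PP^1)$, that is, the degree zero part of $\C[p_i,q_i,\Res^{-1}]$. Fields invariant under scaling descend to $R_d(\PP^1)$. Let $\mathfrak L$ be the Lie algebra generated by the complete algebraic fields, and put
\[
\mathfrak N=\{\theta\,:\,A\theta\subset\mathfrak L\}.
\]
This is an $A$-module, invariant under $\PGL$. It is an ideal of $\mathfrak L$, because $h[\xi,\theta]=[\xi,h\theta]-\xi(h)\theta$. From $\theta(h)\xi=[\theta,h\xi]-h[\theta,\xi]$ we deduce, for $h\in A$, that
\begin{equation}
\label{eq:rule}
\theta\in\mathfrak N\ \text{ and }\ \xi,\,h\xi\in\mathfrak L\quad\Longrightarrow\quad\theta(h)\xi\in\mathfrak N .
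\end{equation}

Put $\delta_1=(0,P)$, $\delta_2=(Q,0)$ and $\eta=[\delta_1,\delta_2]=(P,-Q)$, and let $A_i\subset A$ be the kernel of $\delta_i$. We claim that the products $a_1a_2$ with $a_i\in A_i$ span $A$. By B\'ezout's formula $\Res$ is a form of degree $d$ in the minors $\Delta_{kl}=p_kq_l-p_lq_k$. Both $\delta_i$ annihilate the graded ring $I=\C[\Delta_{kl},\Res^{-1}]$, and
\begin{equation}
\label{eq:unit}
1=\sum\Delta_{kl}u_{kl}\qquad\text{with } u_{kl}\in I\text{ of degree }-2 .
\end{equation}
Now $A$ is spanned by degree zero elements $m_1(P)m_2(Q)u$, where the $m_i$ are monomials and $u\in I$. The degrees of $m_1$ and $m_2$ have the same parity. If they are odd, we multiply by (\ref{eq:unit}) and expand the minors to make them even. Multiplying by a power of (\ref{eq:unit}) then writes $u$ as a sum of products $u_1u_2$ with $u_i\in I$ and $\deg u_i=-\deg m_i$. As $m_iu_i\in A_i$, the claim follows.

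Take an index $k$ and an element $u\in I$ of degree $-2$, and put $a=p_kq_ku$. Then $\delta_1^2a=\delta_2^2a=0$, so $a_i\delta_i$ and $aa_i\delta_i$ are complete for $a_i\in A_i$. We have
\[
[a_1\delta_1,aa_2\delta_2]-[aa_1\delta_1,a_2\delta_2]=a_1a_2\,\theta,
\qquad \theta=u\,(p_k^2\delta_2+q_k^2\delta_1).
\]
By the claim, $\theta\in\mathfrak N$.

We show that the values of $\mathfrak N$ span the tangent space at any point $x$. After moving $x$ by $\PGL$ we can choose $k$ and $u$ with $a(x)\neq0$. Let $h=p_k^{2d}/\Res$, so that $\theta(h)=2d\,ah$ is non-zero at $x$. Let $\xi$ be $\delta_1$ or one of the fields $p_k^{2d-1}\beta_j/\Res$. Along $\xi$ both $P$ and $\Res$ are constant, and $Q$ satisfies a linear equation with constant coefficients. So $\xi$ and $h\xi$ are complete, and by (\ref{eq:rule}) the vector $\xi(x)$ is a value of $\mathfrak N$. By symmetry the same holds for $\delta_2$ and $q_k^{2d-1}\beta_j'/\Res$. It holds for $\eta$ because
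\[
[\delta_1,\theta]=u\,(p_k^2\eta+2p_kq_k\delta_1)\in\mathfrak N.
\]
The field $(P,Q)$ descends to zero, so these vectors span. By Nakayama's Lemma $\mathfrak N$ contains every algebraic vector field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $o$ be the origin of $E$ and let $p\neq o$ be a $d$-torsion point. By Abel's theorem there is an $f_0\in R_d(E)$ with divisor $d[o]-d[p]$. Its tangent space is $H^0(2d[p])$, of dimension $2d$.

Since tangent vectors have arbitrary $2$-jets, the pairs $(f,a)$ for which $a$ is a non-simple critical point have codimension $2$ in $R_d(E)\times E$. So there is a sequence $f_\nu\to f_0$ of functions with only simple critical points. Composing with M\"obius maps near the identity, we may assume that $0$ and $\infty$ are not critical values of $f_\nu$. Let $T_\nu$ be the span of the vectors listed in the theorem for $f=f_\nu$. It suffices to show that $H^0(2d[p])$ is spanned by limits of sequences $v_\nu\in T_\nu$, for then $T_\nu$ has dimension $2d$ for large $\nu$.

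By Hurwitz's theorem $f_\nu$ has $d-1$ distinct critical points tending to $o$. Trivialize the tangent bundle near $f_0$. The divided differences of $a\mapsto\xi_a(f_\nu)$ at these points, of orders $j=0,\dots,d-2$, lie in $T_\nu$. They converge to the Taylor coefficients of $a\mapsto\xi_a(f_0)$ at $o$. As $f_0(a)=O(a^d)$, these coefficients are
\[
\frac{(-1)^j}{j!}\,f_0^2\,\wp^{(j)},\qquad 0\leq j\leq d-2 .
\]
Together with $f_0^2$ they have the distinct vanishing orders $d,\dots,2d-2$ and $2d$ at $o$. Hence they form a basis of $H^0(2d[p]-d[o])$.

The differential of the involution $f\mapsto1/f$ takes $(1/f)^2$ to $-1$, and takes $\xi_a(1/f)$ to $-f(a)^{-2}\xi_a(f)$. So we may apply the same argument to $1/f_\nu$ at $p$. It gives the limits $1$ and $\wp^{(j)}(z-p)$ for $0\leq j\leq d-2$, which form a basis of $H^0(d[p])$.

The two subspaces meet in $H^0(d[p]-d[o])=\C f_0$, so their sum has dimension $2d-1$. Consider the functional taking $v$ to the residue of $(v/f_0)\,dz$ at $o$. It vanishes on the first subspace, where $v/f_0$ is holomorphic at $o$. It vanishes on the second, where $v/f_0$ has no pole other than $o$. Its value on $f_0'=\lim f_\nu'$ is $d$. So $f_0'$ supplies the remaining direction.
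\end{proof}

\section{Proof of the criterion}
\label{sec:crit}
Besides the standard gluing of sprays \cite[Chapter 5]{book}, the proof borrows three devices. Kusakabe \cite{kusakabe} joins two maps along an entire curve by means of Runge's theorem. Alarc\'on and Forstneri\v c \cite{af} attach arcs to a domain before filling in the gaps between them. Shears by high powers are used by Stens\o nes \cite{stensones} and Globevnik \cite{globevnik}.

Fix a complete metric on $Y$, and let $\D$ be the open unit disc. A \emph{polydomain} is a product of simply connected proper subdomains of $\C$, and a \emph{box} is a product of rectangles.

\begin{definition}
A holomorphic map $f$ from an open set $D\subset\C^m$ to $Y$ is \emph{approximable} if, for every compact $K\subset D$ and every ball $\Omega\supset K$, it is a uniform limit on $K$ of holomorphic maps $\Omega\to Y$.
\end{definition}

Polynomials are dense in the holomorphic functions on a polydomain. Hence if $f$ is approximable and $\psi$ maps a polydomain holomorphically into $D$, then $f\circ\psi$ is approximable. In particular, we may change the factors of a polydomain by conformal maps.

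In the first lemma $\Omega\subset\C^m$ is a bounded strongly convex domain with smooth boundary, and $U_0,U_1$ are open sets covering $\overline\Omega$. We write $\Omega_i=\Omega\cap U_i$ and $\Omega_{01}=\Omega_0\cap\Omega_1$. Also $\B'\Subset\B''\Subset\B$ are balls centred at $0\in\C^N$.

\begin{lemma}
\label{lem:glue}
Let $D$ be a Stein manifold and let $f:D\times\B\to Y$ be holomorphic and submersive in the second variable. Let $\Phi:\Omega_{01}\to D$ be holomorphic with relatively compact image. Suppose that, for $i=0,1$, holomorphic maps $G_i^\nu:\Omega_i\times\B''\to Y$ converge to $f(\Phi(x),v)$ uniformly on $\Omega_{01}\times\B''$. Then for large $\nu$ there are holomorphic maps $\alpha_i^\nu:\Omega_i\times\B'\to\C^N$, tending uniformly to $0$, such that the two maps $G_i^\nu(x,v+\alpha_i^\nu(x,v))$ agree on $\Omega_{01}\times\B'$.
\end{lemma}
\begin{proof}
The kernel of $\partial_vf$ has a holomorphic complement over the Stein manifold $D\times\B$. The inverse function theorem then gives a holomorphic map $\Lambda(w,v,y)\in\B$, defined near the graph of $f$, with
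\[
f(w,\Lambda(w,v,y))=y,\qquad\Lambda(w,v,f(w,v))=v .
\]
Putting $v+e_i^\nu=\Lambda(\Phi(x),v,G_i^\nu)$, we get $G_i^\nu=f(\Phi(x),v+e_i^\nu(x,v))$ on $\Omega_{01}\times\B''$, and $e_i^\nu\to0$ uniformly.

On $\Omega$ the $\bar\partial$-equation has a linear solution operator $S$ which is bounded in the sup norm, \cite{henkin}. Let $\chi_0,\chi_1$ be a partition of unity near $\overline\Omega$ subordinate to $U_0,U_1$. For a bounded holomorphic $c$ on $\Omega_{01}$ put
\[
T_0c=-\chi_1c-S(c\,\bar\partial\chi_0),\qquad T_1c=\chi_0c-S(c\,\bar\partial\chi_0).
\]
Then $T_ic$ is holomorphic on $\Omega_i$ and $T_1c-T_0c=c$. The operators $T_i$ are bounded and linear, so they also act on functions with a holomorphic parameter $v\in\B'$. It suffices to take $\alpha_i^\nu=T_ic$, where
\[
c=e_0^\nu(x,v+T_0c)-e_1^\nu(x,v+T_1c).
\]
By Cauchy's estimates the right-hand side is, for large $\nu$, a contraction of a fixed small ball of bounded holomorphic maps $c:\Omega_{01}\times\B'\to\C^N$. Its fixed point tends to $0$.
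\end{proof}

For a submersion $f$ on a polydomain or a convex domain we apply this lemma to $(w,v)\mapsto f(w+v)$, with the domain slightly shrunk and $\B$ small.

\begin{lemma}
\label{lem:fold}
Let $0<r<1$ and $M,\epsilon>0$. There are polynomial maps $h:\C^m\to\C$ and $\phi:\C^m\to\C^m$ such that
\begin{enumerate}
\item $|h(w)|<\epsilon$ and $|\phi_j(w)-w_j|<\epsilon$ for all $j$ and all $w\in r\overline\D{}^m$;
\item $\phi$ maps the compact set $\{w\in M\overline\D{}^m:|\re h(w)|\leq M\}$ into $\D^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=0$ take $h=0$. Otherwise fix $r<r'<1$. Call a subset of $\C$ \emph{thin} if it lies within a bounded distance of finitely many rays from $0$. If $T$ is thin, then so are $T+M\overline\D$ and $\{x:x^n\in T\}$.

A thin set $T$ lies in a star-shaped domain $S\neq\C$ containing $\D$. A Riemann map $S\to\D$ fixing $0$ has the form $te^{\ell(t)}$ with $\ell$ holomorphic. On the star-shaped domain $\{x:x^n\in S\}$ define
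\[
\psi_{T,n}(x)=x\,e^{\ell(x^n)/n}.
\]
Its $n$th power has modulus less than $1$, so it takes values in $\D$. Also $\psi_{T,n}(x)\to x$ uniformly on $r'\overline\D$ as $n\to\infty$.

Start with $T_1=\{|\re t|\leq M\}$. Given the thin set $T_j$, choose $n_j$ so large that $(r')^{n_j}<\min(\epsilon/3,r'-r)$, and that $\psi_j=\psi_{T_j,n_j}$ is within $\epsilon/3$ of the identity on $r'\overline\D$. Then put $T_{j+1}=\{x:x^{n_j}\in T_j\}+M\overline\D$. Define polynomials in $w$ by
\[
x_m=w_m,\qquad x_j=w_j+x_{j+1}^{\,n_{j+1}}\quad(j<m),\qquad h=x_1^{\,n_1}.
\]
On $r\overline\D{}^m$ downward induction gives $|x_j|\leq r'$ and $|x_j-w_j|<\epsilon/3$, and so $|h|<\epsilon$. On the set in (ii) upward induction gives $x_j^{n_j}\in T_j$ for all $j$, because $x_{j+1}^{n_{j+1}}=x_j-w_j$. Thus $\psi_j(x_j)$ is defined there and lies in $\D$. We take $\phi_j=\widetilde\psi_j(x_j)$, where $\widetilde\psi_j$ is a polynomial that approximates $\psi_j$ closely enough on the images of these two compact sets.
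\end{proof}

\begin{lemma}
\label{lem:arcs}
Let $V$ be a disc or a rectangle whose boundary is cut into two closed arcs $\gamma_\pm$. Let $V_\pm\subset V$ be open sets containing all points of $V$ sufficiently near $\gamma_\pm$, and let $D$ be a polydomain. If a holomorphic submersion $f:D\times V\to Y$ is approximable on $D\times V_+$ and on $D\times V_-$, then it is approximable.
\end{lemma}
\begin{proof}
Map $V$ conformally onto a strip, sending the ends of the arcs to the ends of the strip. We may then assume that $D=\D^m$, $V=\{|\re z|<1\}$ and $V_\pm=\{a<\pm\re z<1\}$ for some $0<a<1$. Let a compact set $K\subset D\times V$ and a ball $\Omega\supset K$ be given. Choose $r<1$ and $a<b<c<1$ such that $w\in r\overline\D{}^m$ and $|\re z|<b$ for $(w,z)\in K$. Apply Lemma~\ref{lem:fold} with $\Omega\subset(M-1)\D^{m+1}$ and $\epsilon<c-b$. Put
\[
u=z+h(w),\quad\Phi(w,z)=(\phi(w),u),\quad U_0=\{|\re u|<c\},\quad U_1=\{|\re u|>b\}.
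\]
On $\Omega_0$ we have $|\re h|\leq M$. So $\Phi(\Omega_0)$ is relatively compact in $D\times V$, and $\Phi(\Omega_{01})$ is relatively compact in $D\times(V_+\cup V_-)$.

By hypothesis there are holomorphic maps $F_\pm^\nu$, defined on a ball containing $\Phi(\overline\Omega)$, which converge to $f$ near $\overline{\Phi(\Omega_{01})}\cap(D\times V_\pm)$. Let $G_0^\nu=f(\Phi+v)$. Let $G_1^\nu=F^\nu_\pm(\Phi+v)$, according to the sign of $\re u$. Lemma~\ref{lem:glue}, evaluated at $v=0$, gives holomorphic maps $\Omega\to Y$ converging to $f\circ\Phi$ on $K\subset\Omega_0$. Finally, $f\circ\Phi$ tends to $f$ on $K$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $n=\dim Y$, and let $Z'\subset Z$ be the set where $\pi$ is a submersion. In the $n$-fold fibre product of $Z'$ over $Y$, the tuples for which the vectors $d\pi(\zeta(z_k))$ are independent form a Zariski open set. A smooth morphism is open, so the points $y$ satisfying the hypothesis form a non-empty Zariski open set $Y'$. Call a point of $Y$ \emph{good} if it is the centre of an approximable chart $\D^n\to Y$.

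\medskip\noindent\emph{Step 1: every $y\in Y'$ is good.}
Compose local sections of $\pi$ with the flow of $\zeta$, and then with $\pi$. This gives a coordinate neighbourhood $U\subset\C^n$ of $y=0$ and holomorphic maps $s_1,\dots,s_n:U\times\C\to Y$ such that $s_k(v,0)=v$ and the vectors $\partial_ts_k(0,0)$ are a basis. Put
\[
f_0(v)=v,\qquad f_k(t_1,\dots,t_k,v)=s_k\bigl(f_{k-1}(t_1,\dots,t_{k-1},v),t_k\bigr).
\]
Rescale the $t_k$ and take a small ball $\B$. We may then assume that each $f_k$ maps $\D^k\times\B$ into $U$ and is submersive in $v$, and that $f_n(\cdot,0)$ is a chart.

We claim that, for every compact $K\subset\D^k$, ball $\Omega\supset K$ and ball $\B'\Subset\B$, the map $f_k$ is a uniform limit on $K\times\B'$ of holomorphic maps $\Omega\times\B'\to Y$. The case $k=n$ shows that $y$ is good. The case $k=1$ is clear, so let $k>1$ and use coordinates $(w,z)\in\C^{k-1}\times\C$. Apply Lemma~\ref{lem:fold} with $K\subset r\overline\D{}^k$, $\Omega\subset(M-4)\D^k$ and $\epsilon<1$. Put
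\[
u=z+h(w),\qquad U_0=\{|\re u|<4\},\qquad U_1=\{|\re u|>3\}.
\]
On $\Omega_0$ the point $\phi(w)$ stays in a compact subset $K'$ of $\D^{k-1}$. By Runge's theorem there are polynomials $b^\nu(u)$ which tend uniformly to $u$ for $|u|\leq2$, and to $0$ on $u(\overline\Omega)\cap\{3\leq|\re u|\leq4\}$. By induction there are maps $F^\nu$, defined on the product of a sufficiently large ball with $\B''$, which tend to $f_{k-1}$ on $K'\times\B''$. Apply Lemma~\ref{lem:glue} to
\[
G_0^\nu=s_k\bigl(f_{k-1}(\phi(w),v),\,b^\nu(u)\bigr),\qquad G_1^\nu=F^\nu(\phi(w),v),
\]
both of which tend to $f_{k-1}(\phi(w),v)$ over $\Omega_{01}$. On $K\times\B'$ the glued maps converge to $s_k(f_{k-1}(\phi(w),v),u)$. This tends to $f_k$ as $\epsilon\to0$, proving the claim.

\medskip\noindent\emph{Step 2: a submersion $f$ on a polydomain, all of whose values are good, is approximable.}
We may assume that the domain is a box. If the statement fails, then it fails on some relatively compact open box. Cover this by two overlapping boxes, obtained by shortening its longest real side to two thirds. By Lemma~\ref{lem:arcs}, $f$ is not approximable on at least one of them. Repeating, we obtain such boxes shrinking to a point of the domain. But on small boxes near that point $f$ factors through an approximable chart, which is a contradiction.

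\medskip\noindent\emph{Step 3: every holomorphic map from a polydomain to $Y$ is approximable.}
Let $y\in Y$. As $Y\setminus Y'$ is a proper analytic subset, there is a chart $f:\D^{n-1}\times\D\to Y$ centred at $y$ which maps $\D^{n-1}\times\{1/2<|z|<1\}$ into $Y'$. Let $V_+$ and $V_-$ be this annulus slit along the negative and the positive real axis respectively. By Steps 1 and 2, $f$ is approximable on $\D^{n-1}\times V_\pm$. Lemma~\ref{lem:arcs}, applied with the right and left half-circles, shows that $y$ is good.

So Step 2 applies to every submersion. Any map on a polydisc, once restricted to a smaller polydisc, extends to a submersion on a polydisc of higher dimension. The statement follows.

\medskip\noindent\emph{Step 4: convex sets.}
We prove by induction on $m$ that, for every convex domain $D\subset\C^m$ and every $N$, each holomorphic map $D\times\D^N\to Y$ is approximable. The case $m=0$ is Step 3. After a translation, any compact subset of $D$ lies in a polytope inside $D$ which is cut out of a closed box containing $0$ by finitely many inequalities $\re\lambda\leq1$, with $\lambda$ linear. By Step 3 it is enough to remove these inequalities one at a time.

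So let $A'\subset\C^m$ be compact and convex with $0\in A'$, let $A=A'\cap\{\re\lambda\leq1\}$, and let $\Pi$ be a closed polydisc. Given $f$ holomorphic on a convex neighbourhood of $A\times\Pi$, we must approximate it on $A\times\Pi$ by maps holomorphic near $A'\times\Pi$. Adding factors to $\Pi$, we may assume that $f$ is a submersion.

Each slice $(A\cap\lambda^{-1}(c))\times\Pi$ has arbitrarily small neighbourhoods which are, in affine coordinates, products of a convex domain in $\C^{m-1}$ with a polydisc. By induction $f$ is approximable on them. Fix $M>\max_{A'}|\lambda|$. By compactness the segment from $1-iM$ to $1+iM$ has a subdivision $c_0,\dots,c_J$ such that $f$ is approximable on a neighbourhood $N_j$ of
\[
A_j=\bigl(A\cap\lambda^{-1}[c_{j-1},c_j]\bigr)\times\Pi
\]
for each $j$. Let $S_j$ be the open part of $\{\re t>1\}$ between the rays from $0$ through $c_{j-1}$ and $c_j$. Let $\Gamma=M\overline\D\setminus\bigcup S_j$. This is a star-shaped compact set with interior contained in $\{\re t<1\}$.

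Put $\tau_0(t)=1/\max(1,\re t)$. The map $(x,w)\mapsto(\tau_0(\lambda(x))x,w)$ takes $A'\times\Pi$ into $A\times\Pi$, and takes the part with $\lambda(x)\in\overline S_j$ into $A_j$. By Mergelyan's theorem there is a polynomial $\tau$ with $|\tau-\tau_0|<\epsilon$ on $\Gamma$, and hence on an open set $V\supset\Gamma$. Put
\[
\Phi(x,w)=(\tau(\lambda(x))x,w),\qquad U_0=\{\lambda(x)\in V\},\qquad U_1=\{\lambda(x)\in\textstyle\bigcup S_j\}.
\]
Take $\epsilon$ small, and let $\Omega$ be a sufficiently small smooth strongly convex neighbourhood of $A'\times\Pi$. Then $\Phi(\Omega_0)$ is relatively compact in the domain of $f$, and the part of $\Omega_{01}$ over $S_j$ has relatively compact image in $N_j$. (If $A_j$ is empty, then no part of $\Omega$ lies over $S_j$.)

Let $F_j^\nu$ be maps on a large ball which converge to $f$ near the closure of that image. The $S_j$ are disjoint, so we may define $G_1^\nu$ to be $F_j^\nu(\Phi+v)$ over $S_j$. Gluing to $G_0^\nu=f(\Phi+v)$ by Lemma~\ref{lem:glue} gives maps $\Omega\to Y$ which converge to $f\circ\Phi$ on $A\times\Pi$. This tends to $f$ as $\epsilon\to0$, and the induction is complete.

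Thus a map given near a compact convex set can be approximated by a map on a large ball. Repeating this on an exhausting sequence of balls, with summable errors, gives an entire approximating map. Hence $Y$ is Oka.
\end{proof}

\section{Proof of general type}
\label{sec:gt}
Let $g\geq2$ and $d\geq2g-1$. We must control the singularities of the divisor along which the degree drops. We do this by passing repeatedly to leading terms of its equation.

For an effective divisor $F$ of degree $e\leq d$ put $A=\mathcal O(2F)$ and $b=d-e$. Let $C^{(b)}$ be the symmetric product and define
\[
Z_F=\{(D,s)\,:\,D\in C^{(b)},\ s\in H^0(A(D))\}.
\]
Since $d+e\geq2g-1$, this is a vector bundle of rank $d+e+1-g$ over $C^{(b)}$. We regard $s$ as a meromorphic section of $A$ with poles bounded by $D$.

Near a given $D$, choose an injective coordinate and a trivialization of $A$ on a union of discs containing the support of $D$. Nearby divisors are then given by monic polynomials $P$ of degree $b$, and $Q=Ps$ is holomorphic on the discs. Put
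\[
\rho_F(D,s)=\prod_{P(a)=0}Q(a),
\]
with roots counted with multiplicity. This is holomorphic, and other choices change it by a unit. For $P$ and $Q$ as in Example~\ref{eg:cc} it is the equation of the image of the cross cap.

\begin{lemma}
\label{lem:lead}
Let $(D,s)\in Z_F$, and let $F'\leq D$ be the pole divisor of $s$ as a section of $A$. Then
\[
c_{(D,s)}(\rho_F)\geq c_{(D-F',\,0)}(\rho_{F+F'}).
\]
\end{lemma}
\begin{proof}
Let $b'=b-\deg F'$ and consider the submanifold
\[
S=\{(F'+D_1,s):D_1\in C^{(b')}\}\subset Z_F .
\]
We show that its normal bundle is $Z_{F+F'}$, and that the leading term of $\rho_F$ along it is a non-zero constant times $\rho_{F+F'}$.

Let $(D_t,s_t)$ be a holomorphic curve through a point of $S$. Write $P=P_0P_1$, where $P_0$ and $P_1$ are the polynomials of $F'$ and $D_1$. A dot denotes the derivative at $t=0$. The section
\[
\dot s=(\dot Q-s\dot P)/P
\]
has poles bounded by $2F'+D_1$, so it lies in the fibre of $Z_{F+F'}$ over $D_1$. It is zero for vectors tangent to $S$. Conversely, if $\dot s=0$, then $s\dot P$ is holomorphic and so $P_0$ divides $\dot P$. Subtracting a vector tangent to $S$ we can make $\dot P=0$, and then $\dot Q=0$. So the normal bundle injects into $Z_{F+F'}$. Both have rank $d+e+\deg F'+1-g$, and hence they are isomorphic.

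Suppose that $D_1$ consists of distinct points $a_1,\dots,a_{b'}$ outside $F'$, and let $a_i(t)$ be the corresponding roots of the polynomial $P_t$ of $D_t$. Near $a_i$ the function $Q_t-P_ts$ is holomorphic, vanishes identically for $t=0$, and agrees with $Q_t$ at $a_i(t)$. Therefore
\[
Q_t(a_i(t))=t\,(P\dot s)(a_i)+O(t^2).
\]
Put $\kappa=\prod_{P_0(a)=0}(P_0s)(a)$, which is a non-zero constant. The product of $Q_t$ over the remaining roots tends to
\[
\kappa\prod_{P_0(a)=0}P_1(a)=\pm\kappa\prod_iP_0(a_i).
\]
Consequently
\[
\rho_F(D_t,s_t)=\pm\kappa\,t^{b'}\prod_i(P_0^2P_1\dot s)(a_i)+O(t^{b'+1}).
\]
The product here is $\rho_{F+F'}(D_1,\dot s)$, if $A(2F')$ is trivialized by multiplication by $P_0^2$. Such $D_1$ are dense, so this gives the leading term everywhere on $S$ near $(D,s)$.

In local coordinates $(x,w)$ centred at $(D,s)$ with $S=\{w=0\}$, the functions $t^{-b'}\rho_F(x,tw)$ thus converge to $\pm\kappa\rho_{F+F'}(x,w)$. For $t\neq0$ they have the same exponent at the origin as $\rho_F$. Now apply Theorem~\ref{thm:dk}.
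\end{proof}

\begin{lemma}
\label{lem:lct}
Let $c_0=(d-g)/(d-2)$. If $\deg F\geq2$, then $\rho_F$ has exponent at least $c_0$ at every point. For $F=0$ the same holds at every $(D,s)$ with $s$ non-constant.
\end{lemma}
\begin{proof}
We use downward induction on $e=\deg F\geq2$. For $e=d$ we have $\rho_F=1$, so let $e<d$. The function $\rho_F$ is homogeneous of degree $b$ in $s$, and is unchanged when an element of $H^0(A)$ is added to $s$. So it descends to the quotient bundle $W$ with fibres $H^0(A(D))/H^0(A)$. By Riemann--Roch, $W$ has rank $k=b-h^1(A)$.

If $h^1(A)=0$, then $k/b=1\geq c_0$. Otherwise Clifford's theorem gives $h^1(A)=h^0(K_C-2F)\leq g-e$, and so
\[
\frac kb\geq\frac{d-g}{d-e}\geq c_0 .
\]
Let $0<c<c_0$. Away from the zero section of $W$ the section $s$ has a pole, so $|\rho_F|^{-2c}$ is locally integrable there by Lemma~\ref{lem:lead} and induction. Trivialize $W$, with fibre coordinate $w\in\C^k$, near a compact neighbourhood in the base. Over that neighbourhood the integral on $\{1\leq|w|\leq2\}$ is finite. The integral on $\{2^{-j}\leq|w|\leq2^{1-j}\}$ is $2^{-2j(k-cb)}$ times as large. Since $k>cb$, the sum over $j\geq0$ converges. This proves the first statement.

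A non-constant function on $C$ has at least two poles, counted with multiplicity. So the second statement follows from the first and Lemma~\ref{lem:lead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\mathcal L$ be a Poincar\'e bundle on $\mathrm{Pic}^d(C)\times C$, normalized to be trivial over one point of $C$. Take $\mathcal V$ to be its direct image, of rank $n=d+1-g\geq2$. Let $G$ be the Grassmann bundle of $2$-planes in $\mathcal V$, let $\mathcal S$ be its tautological bundle, and put $\sigma=c_1(\mathcal S^*)$. Thus $G$ is the smooth projective variety of pencils of degree $d$, and $R_d(C)/\PGL$ is the open set of pencils without base points.

Evaluation gives a section of $\mathcal S^*\otimes\mathcal L$ on $G\times C$. Its zero scheme is finite over $G$ and does not dominate $G$, so it has codimension $2$. Let $\Delta$ be its push-forward, as a cycle, under the projection $q:G\times C\to G$. Then $R_d(C)/\PGL=G\setminus\Delta$.

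The map $(D,s)\mapsto(\mathcal O(D),\langle1,s\rangle)$ is a smooth surjection onto $G$ from the part of $Z_0$ where $s$ is non-constant. The zero scheme pulls back to the divisor of $Q$ on the universal divisor $\{P=0\}$. The push-forward of this is the divisor of the norm of $Q$, by \cite[Proposition 1.4]{fulton}, and that norm is $\rho_0$. By Lemma~\ref{lem:lct} the local equations of $\Delta$ have exponent at least $c_0$ everywhere.

Let $\theta$ be the pull-back to $G$ of the theta class, and let $\ell=c_1(\mathcal L)$. Numerically we have $c_1(\mathcal V)=-\theta$, $q_*\ell=d$ and $q_*\ell^2=-2\theta$, see \cite[Chapter VIII, \S2]{acgh}. The relative tangent bundle of $G$ is $\mathrm{Hom}(\mathcal S,\mathcal V/\mathcal S)$, and $c_2(\mathcal S^*\otimes\mathcal L)=c_2(\mathcal S^*)+\sigma\ell+\ell^2$. Hence
\[
K_G\equiv-n\sigma+2\theta,\qquad\Delta\equiv d\sigma-2\theta .
\]
For rational $c=n/d+\epsilon$ it follows that
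\[
K_G+c\Delta\equiv\frac{2(g-1)}{d}\,\theta+\epsilon\Delta .
\]
The theta class is ample on $\mathrm{Pic}^d(C)$ and $\Delta$ is relatively ample. As $g\geq2$, this class is ample for small $\epsilon>0$. Moreover,
\[
c_0-\frac nd=\frac{d-2g+2}{d(d-2)}>0 ,
\]
so we can also arrange that $c<c_0$.

Let $\mu:X\to G$ be a log resolution of $\Delta$ which is an isomorphism over $G\setminus\Delta$, and let $\sum D_i$ be the reduced preimage of $\Delta$. Write $\mu^*\Delta=\sum m_iD_i$ and $K_X=\mu^*K_G+\sum k_iD_i$. Changing variables in the integral shows that $c<c_0$ implies $k_i+1>cm_i$ for all $i$. So
\[
K_X+\sum D_i=\mu^*(K_G+c\Delta)+\sum(k_i+1-cm_i)D_i
\]
is the sum of a big and an effective divisor. Thus $G\setminus\Delta$ is of log general type, and by Theorem~\ref{thm:sakai} it is not dominable. Since $R_d(C)\to G\setminus\Delta$ is a submersion, $R_d(C)$ is not dominable either.
\end{proof}

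\section{An application to entire families of functions}
\label{sec:appl}
By an \emph{entire family of degree $d$} on $C$ we mean a holomorphic map $F:\C^N\times C\to\PP^1$ such that each $F(t,\cdot)$ has degree $d$. In such a family a zero never meets a pole. The usual parametrizations, by coefficients or by zeros and poles, do not have this property. We can now say when it can be achieved.

\begin{corollary}
Let $d\geq\max(2,2g-1)$. There is an entire family containing every meromorphic function of degree $d$ on $C$ if and only if $g\leq1$. In that case one can take $N=2d+1-g$.
\end{corollary}
\begin{proof}
An entire family is the same as a holomorphic map $\C^N\to R_d(C)$. If this is surjective, then it is a submersion somewhere by Sard's theorem, and Theorem~\ref{thm:two} forces $g\leq1$. Conversely, every connected Oka manifold of dimension $N$ is the image of a holomorphic map from $\C^N$, by \cite{surj}. This applies to $R_d(C)$ by Corollary~\ref{cor:main}.
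\end{proof}

\begin{remarks}
\begin{enumerate}
\item Some lower bound on $d$ is needed in Theorem~\ref{thm:two}, because $R_2(C)\cong\PGL$ when $C$ is hyperelliptic. With this observation the Oka question is answered in every degree for $g\leq2$.
\item For $g\geq3$ we have not treated the degrees $3\leq d\leq2g-2$. There the variety of pencils is no longer a Grassmann bundle, and the inequality $c_0>n/d$ fails.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}
\small
\bibitem{af} A.~Alarc\'on and F.~Forstneri\v c, Oka-1 manifolds, arXiv:2303.15855.
\bibitem{local} S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie, Local characterizations of Oka manifolds, arXiv:2610.10475.
\bibitem{ubiq} S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie, Oka manifolds are ubiquitous, arXiv:2610.10493.
\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.
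\bibitem{bowman} D.~Bowman, \emph{Holomorphic flexibility properties of spaces of elliptic functions}, PhD thesis, University of Adelaide, arXiv:1609.07184.
\bibitem{bl} G.~Buzzard and S.~Lu, Algebraic surfaces holomorphically dominable by $\C^2$, Invent. Math. 139 (2000).
\bibitem{cg} J.~Carlson and P.~Griffiths, A defect relation for equidimensional holomorphic mappings between algebraic varieties, Ann. of Math. 95 (1972).
\bibitem{dk} J.-P.~Demailly and J.~Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem{ddk} F.~Donzelli, A.~Dvorsky and S.~Kaliman, Algebraic density property of homogeneous spaces, Transform. Groups 15 (2010).
\bibitem{book} F.~Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, second edition, Springer, 2017.
\bibitem{surj} F.~Forstneri\v c, Surjective holomorphic maps onto Oka manifolds, in \emph{Complex and Symplectic Geometry}, Springer INdAM Ser. 21, 2017.
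\bibitem{fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.
\bibitem{globevnik} J.~Globevnik, On Fatou--Bieberbach domains, Math. Z. 229 (1998).
\bibitem{gromov} M.~Gromov, Oka's principle for holomorphic sections of elliptic bundles, J. Amer. Math. Soc. 2 (1989).
\bibitem{hanysz} A.~Hanysz, Holomorphic flexibility properties of the space of cubic rational maps, arXiv:1211.0765.
\bibitem{henkin} G.~Henkin and J.~Leiterer, \emph{Theory of Functions on Complex Manifolds}, Birkh\"auser, 1984.
\bibitem{hl} K.~Houston and D.~Littlestone, Vector fields liftable over corank $1$ stable maps, arXiv preprint, May 2009.
\bibitem{kk} S.~Kaliman and F.~Kutzschebauch, Criteria for the density property of complex manifolds, Invent. Math. 172 (2008).
\bibitem{kusakabe} Y.~Kusakabe, Dense holomorphic curves in spaces of mappings and applications to universal maps, Internat. J. Math. 28 (2017).
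\bibitem{namba} M.~Namba, \emph{Families of Meromorphic Functions on Compact Riemann Surfaces}, Lecture Notes in Math. 767, Springer, 1979.
\bibitem{sakai} F.~Sakai, Degeneracy of holomorphic maps with ramification, Invent. Math. 26 (1974).
\bibitem{stensones} B.~Stens\o nes, Fatou--Bieberbach domains with $C^\infty$-smooth boundary, Ann. of Math. 145 (1997).
\bibitem{shears} D.~Varolin, A general notion of shears, and applications, Michigan Math. J. 46 (1999).
\bibitem{xie} S.-Y.~Xie, Elliptic complements of cubic hypersurfaces, arXiv:2608.02413.
\end{thebibliography}

\end{document}
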